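\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{num}[tm]{}

\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Proper maps from varieties of small complexity\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a proper map over a finite field whose source carries an action of a reductive group of complexity $c$. For $c\le 1$ we prove that the decomposition theorem holds over the finite field, with simple summands and semisimple Frobenius, and that it lifts to Chow motives. For general $c$, the semisimplicity assertion is equivalent to Frobenius semisimplicity for smooth projective varieties of dimension at most $c$.
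\end{abstract}

\tableofcontents

\section{Introduction, notation, basic facts, statements}

\subsection{Introduction}

The direct image of an intersection complex under a proper map is geometrically semisimple \cite{BBD}. Over a finite field, Jordan blocks of Frobenius could obstruct its semisimplicity. De Cataldo \cite{dC} showed that there are none for proper toric maps. De Cataldo, Haines and Li \cite{dCHL} did the same for convolution morphisms, and conjectured that there are none for any proper map. Their conjecture contains the open problem of the semisimplicity of Frobenius on the cohomology of smooth projective varieties.

Theorem \ref{main} proves the conjecture for \emph{every} proper map whose source carries an action of a connected reductive group of complexity at most one. The complexity is the codimension of a general orbit of a Borel subgroup. Besides toric varieties, this covers all spherical varieties, all varieties with a torus orbit of codimension one, and all almost homogeneous $SL_2$-threefolds. The characteristic and the singularities are arbitrary, and no action on the target is required. We describe the summands. We also lift the decomposition to Chow motives, for all primes $\ell$ at once.

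In any complexity $c$, we show that the stalks of the direct image are built, without extensions, from the cohomology of smooth projective varieties of dimension at most $c$. So the conjecture in complexity at most $c$ is equivalent to the classical problem in dimension at most $c$. We do not prove the conjecture in general: its next case, $c=2$, is equivalent to semisimplicity on the second cohomology of all smooth projective surfaces. Nor do we treat the punctual purity and evenness of stalks, which \cite{dC} also establishes in the toric case.

There is related work over $\mathbb C$. Brion and Joshua \cite{BJ} proved that spherical varieties have no odd intersection cohomology. Virk \cite{Vi} deduced Tate properties from equivariant resolutions with finitely many orbits. Agust\'in Vicente and Langlois \cite{AL} studied the decomposition theorem for torus actions of complexity one. Corti and Hanamura \cite{CH} derived a motivic decomposition theorem from conjectures on algebraic cycles; it is unconditional for semismall maps \cite{dCM}.

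Stratifying by orbits controls the eigenvalues of Frobenius, but not its Jordan blocks. To control these we work with motives, as Soergel, Virk and Wendt do in the Tate setting \cite{SW,SVW}. The main step, Proposition \ref{stab}, shows that the motives generated by varieties of complexity at most $c$ are stable under direct images and duality. It combines alterations with a form of Knop's local structure theorem \cite{Kn1}, and uses no resolution of singularities. The use of weight structures to produce intersection motives is due to Wildeshaus \cite{Wi}.

\subsection{Notation}

Let $k$ be an algebraic closure of $\mathbb F_p$, and let $\ell\neq p$ be a prime. A variety is a reduced separated scheme of finite type over a field, by default over $k$. The subscript $0$ marks an object over a finite subfield of $k$, and we drop it after base change to $k$.

We write $\cI_X$ for the intersection complex which is $\oql$ on the smooth locus, and $I_X=\cI_X[\dim X]$. The perverse intersection complex of $V$ with coefficients $L$ is $I_V(L)$. A complex in $D^b_m(Y_0,\oql)$ is \emph{semisimple} if it is a direct sum of shifts of simple perverse sheaves. It is \emph{Frobenius semisimple} if Frobenius acts semisimply on its stalks. A lisse sheaf has \emph{finite monodromy} if the arithmetic fundamental group acts on it through a finite quotient.

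For Frobenius modules we allow finite extensions of the finite field, which do not affect semisimplicity. A Frobenius module has \emph{level $\le c$} if, after such an extension, it is a subquotient of a finite direct sum of modules $H^j(Z,\oql)(m)$, with $Z$ smooth projective of dimension $\le c$ and $m\in\mathbb Z$. Consider the assertion
\begin{quote}
$\mathrm{FS}(c)$: Frobenius acts semisimply on the $\ell$-adic cohomology of all smooth projective varieties of dimension $\le c$ over finite subfields of $k$.
\end{quote}
It implies that modules of level $\le c$ are semisimple. By Weil, $\mathrm{FS}(1)$ is true.

For a Frobenius module $E$, let $E^u$ be the sum of the generalized eigenspaces whose eigenvalues are roots of unity. The functor $E\mapsto E^u$ is exact.

Throughout, $G$ is a connected reductive group over $k$, with Borel subgroup $B$ and maximal torus $T\subseteq B$.

\subsection{Some basic facts on group actions and motives}

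We list the known results that will be used.

\begin{num}\label{cx}
{\bf Complexity.}
Let a connected solvable linear group $\Gamma$ act on an irreducible variety $V$ over an algebraically closed field. The codimension $c_\Gamma(V)$ of a general orbit is the transcendence degree of the field of invariant functions. By a theorem of Rosenlicht \cite[Thm.~2]{Br1}, $V$ has a dense $\Gamma$-stable open subset isomorphic to $V_1\times\Gm^a\times\mathbb A^b$, with $V_1$ the orbit space.

The complexity $c(X)$ of a $G$-variety is the maximum of $c_B$ on its irreducible components. By Vinberg and Knop \cite[\S2]{Kn2}, every irreducible $B$-stable subvariety $V\subseteq X$ has $c_B(V)\le c(X)$. For a dominant equivariant map $X'\to X$ of irreducible varieties, comparing orbit dimensions gives
\begin{equation}\label{ineq}
c(X)\le c(X')\le c(X)+\dim X'-\dim X .
\end{equation}
\end{num}

\begin{num}\label{sum}
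{\bf Linearization and Stein factorization.}
Call a $G$-variety \emph{linear} if it embeds equivariantly, as a locally closed subset, in the projective space of a $G$-module. A normal $G$-variety is covered by linear open subsets. An irreducible $G$-variety is the image of a linear one under a projective birational equivariant map \cite{Su}. If $G$ acts on $X$ and $g:X\to Y$ is proper with $g_*\mathcal O_X=\mathcal O_Y$, then $g$ is equivariant for a unique action on $Y$ (Blanchard's lemma, \cite[\S7.2]{Br2}).
\end{num}

\begin{num}\label{mot}
{\bf Motives.}
Let $D(S)$ be the category of constructible Beilinson motives over $S$ \cite{CD1}, with unit $\one$. It is $\Q$-linear, triangulated and idempotent complete. It has the six operations, with base change, localization, purity and a duality $\mathbb D$, and it is insensitive to nilpotents. It is \emph{continuous}: for a filtered limit with affine transition maps, $D(\varprojlim S_i)$ is the $2$-colimit of the $D(S_i)$.

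We write $\gen{M_i}$ for the smallest triangulated subcategory which contains the $M_i$ and is closed under direct summands and Tate twists.

Let $\pi:S'\to S$ be proper and surjective, with $S$ smooth over an algebraically closed field. Then
\begin{equation}\label{summand}
\text{every $M\in D(S)$ is a direct summand of $\pi_*\pi^*M$.}
\end{equation}
Indeed, by \cite{dJ} we may take $S'$ to be a smooth alteration of $S$, and then the unit followed by the trace is multiplication by the degree.

For a variety $a:V\to\operatorname{Spec}\Omega$ over an algebraically closed field, put $h_c(V)=a_!\one$; we write $h(V)$ if $V$ is smooth projective. Set
\[
\cT_d(\Omega)=\gen{h(Z): Z \text{ smooth projective},\ \dim Z\le d},
\]
which is zero for $d<0$. By alterations, (\ref{summand}) and induction on dimension, $\cT_d(\Omega)$ contains $h_c(V)$ whenever $\dim V\le d$.
\end{num}

\begin{num}\label{wt}
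{\bf Weights.}
The category $D(S)$ has a bounded weight structure \cite{He,Bo2}. Its objects of weight zero, the \emph{Chow motives} over $S$, are the summands of finite sums of motives $g_*\one(m)[2m]$, with $g$ proper and with regular source. The shift $[1]$ raises weights by one, and there are no nonzero maps from weights $\le0$ to weights $\ge1$. The functors $f^*,f_!$ preserve weights $\le 0$, and $f^!,f_*$ preserve weights $\ge0$. Let $j$ and $i$ be complementary open and closed immersions. Then $M$ is a Chow motive if and only if $j^*M$ is one, $i^*M$ has weights $\le0$, and $i^!M$ has weights $\ge0$.

If the $M_i$ are Chow motives, the weight structure restricts to $\gen{M_i}$. Each object $M$ of this subcategory sits in a triangle $M_{\le0}\to M\to M_{\ge1}$ inside it, and its Chow motives are the summands of finite sums of the $M_i(m)[2m]$ \cite[4.3.2, 5.2.2]{Bo1}.
\end{num}

\begin{num}\label{real}
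{\bf Realization.}
There is an $\ell$-adic realization $M\mapsto M_\ell$ commuting with the six operations \cite[\S7.2]{CD2}; we extend its coefficients to $\oql$. By continuity, any finite diagram of motives on $k$-varieties descends to a finite field. So its realization has a Frobenius structure, well defined up to finite extension. Chow motives realize to pure complexes of weight zero.
\end{num}

\begin{num}\label{tate}
{\bf Cycles on products of two curves.}
Let $\cT'\subseteq D(k)$ be the subcategory $\gen{h(C\times C')}$, with $C,C'$ ranging over smooth projective curves. For $N\in\cT'$, realization gives an isomorphism
\begin{equation}\label{TB}
\Hom(\one,N)\otimes\oql\ \xrightarrow{\ \sim\ }\ H^0(N_\ell)^u .
\end{equation}
By the five lemma it suffices to check this for $N=h(C\times C')(m)[i]$. On $C\times C'$, Frobenius is semisimple and the Tate conjecture holds \cite{Ta}. By Kahn \cite{Ka}, rational and numerical equivalence on it agree with $\Q$-coefficients, and its higher $K$-groups are torsion. Hence both sides vanish for $i\ne 2m$, and they agree for $i=2m$.
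\end{num}

\begin{num}\label{crit}
{\bf The fiberwise criterion} \cite[Thm.~2.1.1]{dCHL}.
Let $f_0$ be proper and let $K_0$ be a semisimple mixed complex on its source. Then $Rf_{0*}K_0$ is semisimple and Frobenius semisimple if and only if Frobenius acts semisimply on $H^*(f^{-1}(y),K)$ for every closed point $y$.
\end{num}

\subsection{The decomposition theorem in complexity $c$ over finite fields}

\begin{tm}\label{main}
Let $f_0:X_0\to Y_0$ be a proper map of varieties over a finite field, with $X$ irreducible of dimension $n$. Assume that $G$ acts on $X$ with complexity at most $c$.
\begin{enumerate}
\item[\rm a)] For every $y\in Y(k)$, the modules $H^j(f^{-1}(y),\cI_X)$ have level $\le c$.

\item[\rm b)] If $\mathrm{FS}(c)$ holds, then $Rf_{0*}I_{X_0}$ is semisimple and Frobenius semisimple. Conversely, this conclusion for all such $f_0$ and $G$ implies $\mathrm{FS}(c)$.

\item[\rm c)] Let $c\le1$. Then Frobenius acts semisimply on the stalks of $Rf_{0*}I_{X_0}$, and there is an isomorphism in $D^b_m(Y_0,\oql)$
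\begin{equation}\label{DT}
Rf_{0*}I_{X_0}\ \cong\ \bigoplus_{V_0,\,b} I_{V_0}(L_{V,b})[-b].
\end{equation}
Here the $V_0\subseteq Y_0$ are closed and integral, and $L_{V,b}$ is a semisimple lisse sheaf on a dense open subset of $V_0$. Put $j=b+n-\dim V_0$.
\begin{enumerate}
\item[\rm i)] If $j$ is even, then $L_{V,b}(j/2)$ has finite monodromy.
\item[\rm ii)] If $j$ is odd, then after a finite extension of the ground field $L_{V,b}((j-1)/2)$ is a direct summand of $A\otimes H^1(C,\oql)$. Here $A$ has finite monodromy and $C$ is a smooth projective curve, possibly disconnected.
\item[\rm iii)] If $c=0$, then $L_{V,b}=0$ for $j$ odd, and the geometric components of the supports are images of orbit closures. The stalks are, after a finite extension, direct sums of Tate modules $\oql(m)$.
\end{enumerate}

\item[\rm d)] Let $c\le 1$. There are a Chow motive $\mathbf I$ over $X$, equal to $\one$ if $X$ is smooth, and a finite decomposition into Chow motives over $Y$
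\[
f_*\mathbf I\ \cong\ \bigoplus_{V,\,b}\mathbf J_{V,b},
\]
with $V\subseteq Y$ closed and irreducible, such that the following holds for every $\ell\ne p$. The motive $\mathbf I$ realizes to $\cI_X$, and $\mathbf J_{V,b}$ realizes to $I_V(L)[-b-n]$ for a lisse sheaf $L$ on a dense open subset of $V$.
\end{enumerate}
\end{tm}

\begin{rmk}
The action need not be defined over the finite field, yet (\ref{DT}) holds over that field. Assertions a) and b) are proved in \S\ref{pfab}. Assertion d) is proved in \S\ref{pfcd}, and the description of the coefficients in c) is read off from it.
\end{rmk}

\begin{rmk}
For $X$ smooth one has $\End(f_*\one)=CH_n(X\times_YX)_\Q$ \cite{Ji}. So d) says that the decomposition is cut out by orthogonal idempotent algebraic correspondences which do not depend on $\ell$. This is the motivic decomposition theorem of \cite{CH} for these maps.
\end{rmk}

\begin{rmk}
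Let $L_0$ have finite monodromy on a smooth dense open subset $U_0\subseteq X_0$, with $U$ stable under $G$. Suppose that $L$ is trivialized by a connected equivariant finite \'etale cover of $U$. The normalization $\pi:X'\to X$ in this cover has the same complexity as $X$. After a finite extension, $I_X(L)$ is a summand of a sum of copies of $\pi_*I_{X'}$. Hence a) also holds for $I_{X_0}(L_0)$ and, by \ref{crit}, so do the semisimplicity assertions. This applies to all Kummer sheaves on a toric variety, using the action of an isogenous torus.
\end{rmk}

\section{The decomposition theorem for actions of complexity $c$}

We fix the integer $c\ge0$. The \emph{generic stalk} of a motive along an irreducible subvariety is its pull-back to a geometric generic point.

\subsection{Motives of fibers}

\begin{lm}\label{level}
If $N\in\cT_c(k)$, then the modules $H^i(N_\ell)$ have level $\le c$.
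\end{lm}

\begin{proof}
By \ref{wt}, $N$ has a finite tower whose successive cones are $N_w[w]$, one for each $w$, with $N_w$ a Chow motive in $\cT_c(k)$. Each $N_w$ is a summand of a sum of motives $h(Z)(m)[2m]$ with $\dim Z\le c$. Descend all this to a finite field. Then $H^i(N_\ell)$ has a filtration whose $w$-th graded piece is a subquotient of $H^{i+w}((N_w)_\ell)$. That piece has level $\le c$ and is pure of weight $i+w$. Distinct pieces have no Frobenius eigenvalue in common, so the filtration splits.
\end{proof}

\begin{lm}\label{fib}
Let $\Gamma$ be a connected solvable linear group, and let $g:V\to S$ be $\Gamma$-equivariant, with $S$ irreducible. Assume that $c_\Gamma\le c$ on all irreducible $\Gamma$-stable subvarieties of $V$. Let $y$ be a geometric generic point of $S$, or any $k$-point if $S$ is an orbit, and let $\Omega$ be its field. Then $y^*g_!\one\in\cT_{c-c_\Gamma(S)}(\Omega)$.
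\end{lm}

\begin{proof}
Let $V_r\subseteq V$ be the union of the orbits of dimension $r$, so that $\dim V_r\le r+c$. Let $H$ be the reduced identity component of the stabilizer of $y$ in $\Gamma_\Omega$. The orbit of $y$ has dimension $e=\dim S-c_\Gamma(S)$. The fiber of $V_r$ over $y$ has dimension at most $r+c-\dim S$, and its $H$-orbits have dimension $r-e$. So $c_H\le c-c_\Gamma(S)$ on its irreducible $H$-stable subvarieties. By \ref{cx} and noetherian induction, $g^{-1}(y)$ is stratified by varieties $V'\times\Gm^a\times\mathbb A^b$ with $\dim V'\le c-c_\Gamma(S)$. Now use base change and localization.
\end{proof}

\subsection{Equivariant motives on a general stratum}

For a $G$-variety $X$, define
\[
\cD(X)=\gen{\,g_!\one\ :\ g:X'\to X\text{ equivariant},\ c(X')\le c\,}\subseteq D(X).
\]
These categories are preserved by $f_!$ for equivariant $f$. By \ref{cx} they are preserved by restriction to $G$-stable subvarieties. By stratifying, we may take the $X'$ smooth and irreducible.

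Call $M\in D(X)$ \emph{equivariant} if its pull-backs to $G\times X$ by the action and by the projection are isomorphic. The generators $g_!\one$ are equivariant. By Lemma \ref{fib} for $\Gamma=B$, their generic stalks along an irreducible $G$-stable $S\subseteq X$ lie in $\cT_{c-c(S)}$. Applying the same lemma over a $B$-orbit, we get
\begin{equation}\label{stalk}
x^*M\in\cT_c(k)\qquad\text{for all } M\in\cD(X),\ x\in X(k).
\end{equation}

\begin{lm}\label{tors}
Let $\Omega\supseteq k$ be algebraically closed, let $H\subseteq G_\Omega$ be a smooth connected subgroup, and let $\alpha:G_\Omega\to G_\Omega/H$ be the projection. If $M,N\in D(G_\Omega/H)$ and $\alpha^*M\cong\alpha^*N$, then $\gen M=\gen N$.
\end{lm}

\begin{proof}
It suffices to show that $\gen{\alpha_!\one}=\gen\one$. Indeed, the projection formula then gives $\gen M=\gen{\alpha_!\alpha^*M}=\gen{\alpha_!\alpha^*N}=\gen N$.

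The property $\gen{\alpha_!\one}=\gen\one$ is stable under composition. If $B_H$ is a Borel subgroup of $H$, then $\alpha$ is a composite of $\mathbb G_a$-torsors, of $\Gm$-torsors, and of $\beta:G_\Omega/B_H\to G_\Omega/H$. The property holds for $\mathbb G_a$-torsors by homotopy invariance.

For a $\Gm$-torsor, the direct image with proper supports of $\one$ is a shift of the cone of a first Chern class $\xi:\one(-1)[-2]\to\one$. The cone of every power $\xi^r$ lies in the subcategory generated by the cone of $\xi$. Since $\xi^r=0$ for large $r$, this subcategory contains $\one$.

For $\beta$, choose monomials in the Chern classes of the line bundles attached to characters of $B_H$ which restrict to a basis of $CH^*(H/B_H)_\Q$. They define a map $\bigoplus\one(-i)[-2i]\to\beta_*\one$. After pull-back by the smooth surjection $\alpha$ the bundle is trivial, and the map is an isomorphism by the Bruhat decomposition. Hence it is an isomorphism.
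\end{proof}

\begin{pr}\label{generic}
Let $S$ be an irreducible $G$-variety with $d:=c-c(S)\ge0$. Let $M\in D(S)$ be equivariant with generic stalk in $\cT_d$, or let $M\in\cD(S)$. After replacing $S$ by a smooth $G$-stable dense open subset, we have $M\in\gen{g_{i*}\one}$ for finitely many proper surjective equivariant maps $g_i:S_i\to S$, with $S_i$ smooth and $c(S_i)\le c$. Moreover:
\begin{enumerate}
\item[\rm i)] if $d=0$, the $g_i$ are finite;
\item[\rm ii)] if $c(S)=0$, then $g_i$ is a composite $S'\times Z_i\to S'\to S$, with $S'\to S$ finite equivariant and $Z_i$ smooth projective of dimension $\le c$.
\end{enumerate}
\end{pr}

\begin{proof}
An object of $\cD(S)$ is built from finitely many generators, so it suffices to treat the first case. By Rosenlicht's theorem on rational quotients, we may assume that $S$ is smooth and that there is an invariant surjection $S\to Q$ whose geometric fibers are orbits. Let $\Omega$ be an algebraic closure of $k(Q)$, and let $O$ be the reduced fiber over $\Omega$.

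By continuity, the condition on the generic stalk spreads out: all geometric stalks of $M$ on some dense open subset of $S$ lie in $\cT_d$. Choose $x\in O(\Omega)$ in that subset. Then $N:=x^*M$ lies in $\gen{h(Z_i)}$ for finitely many smooth projective connected $\Omega$-varieties $Z_i$ of dimension $\le d$.

Let $H$ be the reduced identity component of the stabilizer of $x$. The map $G_\Omega/H\to O$ is finite and surjective. Let $M'$ be the pull-back of $M$ to $G_\Omega/H$. By equivariance, $\alpha^*M'$ is constant with value $N$. By Lemma \ref{tors}, $M'$ lies in the subcategory generated by the constant motive $N$. So, by (\ref{summand}), $M|_O$ lies in the subcategory generated by the direct images of $\one$ under the proper maps $G_\Omega/H\times Z_i\to O$.

We now spread out. After shrinking $Q$, there is a finite surjection $Q'\to Q$, with $Q'$ smooth and irreducible, over which these maps extend to proper surjective equivariant maps $S_i\to S\times_QQ'$, with $S_i$ irreducible and smooth over $Q'$. By continuity we may arrange that the pull-back of $M$ to $S\times_QQ'$ lies in the subcategory generated by the direct images of $\one$ under these maps. Push forward to $S$ and use (\ref{summand}) again. As $\dim S_i-\dim S=\dim Z_i\le d$, inequality (\ref{ineq}) gives $c(S_i)\le c$.

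If $d=0$, the $Z_i$ are points, and the maps spread out to finite ones. If $c(S)=0$, then $Q$ is a point and $\Omega=k$. This gives i) and ii).
\end{proof}

By localization and noetherian induction, Proposition \ref{generic} has the following consequence.

\begin{lm}\label{member}
Let $c(X)\le c$ and let $M\in D(X)$ be equivariant. If its generic stalk along each irreducible $G$-stable $S\subseteq X$ lies in $\cT_{c-c(S)}$, then $M\in\cD(X)$.\qed
\end{lm}

\subsection{Reduction to torus actions}

The next lemma is a variant of the local structure theorem of \cite{Kn1}. We prove the form that we need.

\begin{lm}\label{chart}
Let $X'$ be a smooth irreducible $G$-variety. There are a linear dense open subset $U\subseteq X'$, a $G$-module $E$, an equivariant map $\phi:U\to\PP(E^*)$, a parabolic subgroup $P\supseteq B$ with unipotent radical $P_u$, a $P$-stable open subset $\Theta\subseteq\PP(E^*)$, and a $T$-stable closed subset $\Sigma\subseteq\Theta$, such that:
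\begin{enumerate}
\item[\rm i)] the $G$-translates of $\Theta$ cover $\PP(E^*)$;
\item[\rm ii)] the action map $P_u\times\Sigma\to\Theta$ is finite and surjective;
\item[\rm iii)] $c_{P_uT}(X')=c(X')$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume that $X'$ is linear. Let $R$ be the homogeneous coordinate ring of its closure. Let $\Pi$ be the set of simple roots whose coroots vanish on the weights of all homogeneous $B$-eigenvectors in $R$. Let $P$ be the corresponding parabolic subgroup, with Levi subgroup $\Lambda\supseteq T$. Since $R$ is a domain and these weights are dominant, a suitable product gives a homogeneous $B$-eigenvector $s$ of positive degree whose weight $\lambda$ is positive on the coroots of all simple roots outside $\Pi$. It is a $P$-eigenvector.

Let $E$ be the span of $Gs$, let $U\subseteq X'$ be the complement of the base locus of $E$, and let $\phi$ be the associated map. Let $\Theta=\{s\ne0\}\subseteq\PP(E^*)$. Then i) is clear.

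ii) The weight $\lambda$ is the highest weight of $E$ and has multiplicity one. So a regular dominant cocharacter contracts the affine space $\Theta$ to the lowest weight line $o\in\PP(E^*)$. It also contracts $P_u$ to $1$ by conjugation. We use the graded Nakayama lemma: an equivariant map of contracted affine varieties is finite if the preimage of the vertex is the vertex.

The reduced stabilizer of $o$ is the parabolic subgroup opposite to $P$. So $P_u\to\Theta$, $u\mapsto uo$, is injective, hence finite, and the stabilizer of $o$ in $P_u$ is infinitesimal. Therefore a $p$-power of each root coordinate on $P_u$ is the pull-back of a function on $\Theta$, which we may take to be a $T$-eigenfunction. Let $\Sigma$ be the common zero locus of these $\dim P_u$ functions. Then $\Sigma\cap P_uo=\{o\}$ and $\dim\Sigma\ge\dim\Theta-\dim P_u$. The preimage of $o$ in $P_u\times\Sigma$ is $(1,o)$. So the action map is finite, and it is surjective by the dimension bound.

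iii) Let $R'$ be the degree zero part of $R[1/s]$. As $P_u$ is unipotent, $k(X')^{P_u}$ is the fraction field of $R'^{P_u}$. Let $F\subseteq R'^{P_u}$ be a nonzero finite-dimensional $\Lambda$-submodule, and let $\rho$ be the sum of the positive coroots of $\Lambda$. Take a weight vector of $F$ whose weight has maximal pairing with $\rho$. It is a $B$-eigenvector, so it equals $r/s^m$ for a homogeneous $B$-eigenvector $r\in R$. By the definition of $\Pi$, this maximal pairing is zero. The weights of $F$ are permuted by the Weyl group of $\Lambda$, so they all vanish on the coroots of $\Lambda$. Hence $[\Lambda,\Lambda]$ acts trivially on $F$, and therefore on $k(X')^{P_u}$. It follows that $k(X')^{P_uT}=k(X')^B$.
\end{proof}

\begin{lm}\label{torus}
Let $V$ be an irreducible linear $T$-variety and let $V'\subsetneq V$ be closed and $T$-stable. There is a proper surjective equivariant map $W\to V$, with $W$ smooth irreducible and $c_T(W)=c_T(V)$, such that the preimage of $V'$ is the support of a simple normal crossing divisor.
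\end{lm}

\begin{proof}
Taking closures, we may assume that $V$ is projective. By \ref{cx} there is an irreducible closed subvariety $F\subseteq V$ of dimension $c_T(V)$ with $TF$ dense. Choose homogeneous coordinates $x_i$ which are $T$-eigenvectors. Choose $T$-eigenforms $\psi_j$ of a common degree $m$ which cut out $V'$ in $V$. Discard those $x_i$ and $\psi_j$ which vanish on $V$. On $T\times F$, each of the functions $x_i/x_1$ and $\psi_j/x_1^m$ becomes the product of a character and a nonzero rational function on $F$.

By \cite{dJ} there is a smooth projective alteration $F'\to F$ on which all these rational functions have zeros and poles in one simple normal crossing divisor. Compactify $T$ to $(\PP^1)^r$. On $(\PP^1)^r\times F'$ the divisors of the $x_i/x_1$ and $\psi_j/x_1^m$ are supported on a $T$-stable simple normal crossing divisor. By principalization of monomial ideals \cite{Go}, successive blow-ups of intersections of boundary components yield a smooth $T$-variety $W$ on which each of the two families generates an invertible fractional ideal. So $W$ maps onto $V$, and the preimage of $V'$ is a union of boundary components. Finally, $c_T(W)=\dim F$.
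\end{proof}

\subsection{Direct images, duality and weights}

\begin{pr}\label{stab}
The categories $\cD$ are preserved by $\mathbb D$, and by $f_*$ for every equivariant map $f$.
\end{pr}

\begin{proof}
Let $g:X'\to X$ be equivariant, with $X'$ smooth irreducible and $c(X')\le c$. We claim that $g_*\one\in\cD(X)$. The claim implies the proposition: $\mathbb Dg_!\one$ is a twist and shift of $g_*\one$, so $\mathbb D$ preserves $\cD(X)$, and $f_*=\mathbb Df_!\mathbb D$.

We argue by induction on $\dim X'$. Let $j$ be the inclusion of a $G$-stable dense open subset of $X'$. The cone of $\one\to j_*\one$ is a twist and shift of the dualizing complex of the complement. So it is built from the objects $\iota_*\one$, where $\iota$ runs over the inclusions of smooth $G$-stable strata of smaller dimension. We are therefore free to shrink $X'$. Applying \ref{sum} to the closure of $g(X')$, we may also assume that $X$ is linear, because proper direct images preserve $\cD$.

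Use the notation of Lemma \ref{chart}, and let $U\subseteq\PP(E')$ be an equivariant embedding. Let $\ov X$ be the closure of $U$ in $\PP(E')\times\PP(E^*)\times X$. It is linear, it is proper over $X$, and $c(\ov X)\le c$. The map $j:U\to\ov X$ is an open immersion, and $\phi$ extends to $\ov X$. It suffices to show that $j_*\one\in\cD(\ov X)$. This motive is equivariant by smooth base change, so it remains to check the stalk condition of Lemma \ref{member}.

Put $\Gamma=P_uT$ and $X^\circ=\phi^{-1}(\Theta)\subseteq\ov X$. The map $P_u\times\phi^{-1}(\Sigma)\to X^\circ$ is a base change of $P_u\times\Sigma\to\Theta$, so it is finite and surjective. Choose an irreducible component $V$ of $\phi^{-1}(\Sigma)$ with $P_uV=X^\circ$. Then
\[
c_T(V)=c_\Gamma(P_u\times V)=c_\Gamma(X^\circ)\le c
\]
by Lemma \ref{chart}.iii. Apply Lemma \ref{torus} to $V\setminus U\subsetneq V$. We obtain a proper surjective $\Gamma$-equivariant map
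\[
\pi:P_u\times W\longrightarrow X^\circ
\]
such that $\pi^{-1}(U)$ is the complement of $P_u\times\Delta$, for a $T$-stable simple normal crossing divisor $\Delta\subseteq W$. Let $j'$ be the inclusion of $\pi^{-1}(U)$.

Since $U$ is smooth, (\ref{summand}) shows that $j_*\one|_{X^\circ}$ is a summand of $\pi_*j'_*\one$. By Mayer--Vietoris and purity, $j'_*\one$ lies in the subcategory generated by the constant motives on the $P_u\times\Delta_I$. Here $\Delta_I$ runs over the intersections of components of $\Delta$, including $W$ itself. By \ref{cx}, applied to the reductive group $T$, we have $c_\Gamma\le c$ on all irreducible $\Gamma$-stable subvarieties of $P_u\times W$.

Now let $S\subseteq\ov X$ be irreducible and $G$-stable. It meets $X^\circ$ by Lemma \ref{chart}.i. By Lemma \ref{fib}, the generic stalk of $j_*\one$ along $S$ lies in $\cT_{c-c_\Gamma(S)}$. Since $\Gamma\subseteq B$, we have $c_\Gamma(S)\ge c(S)$. So this stalk lies in $\cT_{c-c(S)}$, as required.
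\end{proof}

\begin{pr}\label{chow}
Let $c(X)\le c$. Then $\cD(X)$ is generated by the Chow motives it contains. If $U\subseteq X$ is open and $G$-stable, every Chow motive in $\cD(U)$ is the restriction of a Chow motive in $\cD(X)$.
\end{pr}

\begin{proof}
We use noetherian induction. Let $j:U\to X$ be a nonempty $G$-stable open subset, with complement $i:F\to X$. Let $N\in\cD(U)$ be a Chow motive. By Proposition \ref{stab}, $i^*j_*N\in\cD(F)$. By induction and \ref{wt}, there is a triangle $N_{\le0}\to i^*j_*N\to N_{\ge1}$ in $\cD(F)$. Complete the resulting map to a triangle
\[
\widetilde N\longrightarrow j_*N\longrightarrow i_*N_{\ge1}.
\]
Then $j^*\widetilde N\cong N$, $i^*\widetilde N\cong N_{\le0}$ and $i^!\widetilde N\cong N_{\ge1}[-1]$. So $\widetilde N$ is a Chow motive in $\cD(X)$ extending $N$.

Given $M\in\cD(X)$, Proposition \ref{generic} provides a nonempty $U$ such that $j^*M\in\gen{N_r}$ for Chow motives $N_r\in\cD(U)$. By localization, $M$ lies in the subcategory generated by the $\widetilde N_r$ and $i_*\cD(F)$. The latter is generated by Chow motives, by induction.
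\end{proof}

\subsection{Proof of Theorem \ref{main}.a and \ref{main}.b}\label{pfab}

The action lifts to the normalization $\nu:X^\nu\to X$, and $\nu_*\cI_{X^\nu}=\cI_X$. So we may assume that $X$ is normal. Let $X\to Y'\to Y$ be the Stein factorization of $f$. By \ref{sum}, the first map is equivariant. The fibers of $f$ are disjoint unions of its fibers. Hence, for a), we may assume that $f$ is equivariant.

By Proposition \ref{chow} there is a Chow motive $M\in\cD(X)$ which restricts to $\one$ on the smooth locus. Descend it to a finite field, and let $K=M_\ell$. This is a pure complex. By \cite[5.4.1, 5.3.11]{BBD}, $I_X$ is a direct summand of ${}^pH^n(K)$ over that finite field.

Geometrically, $K$ is the direct sum of its shifted perverse cohomology sheaves \cite[5.4.5]{BBD}. So, for $F=f^{-1}(y)$, the Frobenius-equivariant maps
\[
H^j(F,K)\longleftarrow H^j(F,{}^p\tau_{\le n}K)\longrightarrow H^j(F,{}^pH^n(K)[-n])
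\]
are injective and surjective, respectively. Thus $H^j(F,\cI_X)$ is a subquotient of
\[
H^j(F,K)=H^j\bigl((y^*f_*M)_\ell\bigr).
\]
Since $f$ is proper, $f_*M\in\cD(Y)$. By (\ref{stalk}) and Lemma \ref{level}, this module has level $\le c$. This proves a).

The first part of b) follows from a) and \ref{crit}, applied to the original map $f_0$ and to $K_0=I_{X_0}$. For the converse, map a smooth projective geometrically connected variety of dimension $\le c$ to a point, and take $G$ trivial.\qed

\subsection{Proof of Theorem \ref{main}.c and \ref{main}.d}\label{pfcd}

From now on, $c\le1$.

\begin{pr}\label{full}
Let $c(X)\le c$ and $M,M'\in\cD(X)$. Realization induces an isomorphism
\[
\Hom(M,M')\otimes\oql\ \xrightarrow{\ \sim\ }\ \Hom(M_\ell,M'_\ell)^u,
\]
where the morphisms on the right are taken over $k$. In particular, $\End(M)$ is a finite-dimensional $\Q$-algebra.
\end{pr}

\begin{proof}
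Let $a$ denote structure maps to $\operatorname{Spec}k$. We have $a_*\mathcal Hom(M,M')\cong\mathbb Da_!(M\otimes\mathbb DM')$. The category $\cT'$ is stable under duality, and so is $\cD(X)$. By (\ref{TB}), it therefore suffices to show that $a_!(M_1\otimes M_2)\in\cT'$ for all $M_1,M_2\in\cD(X)$.

By localization and Proposition \ref{generic}, we may replace $X$ by an irreducible stratum $S$, and $M_i$ by $g_{i*}\one\otimes h(Z_i)$. Here $g_i:S_i\to S$ is finite and equivariant, and $Z_i$ is a point or a smooth projective curve. If $c(S)=1$, the $Z_i$ are points. Then
\[
a_!(M_1\otimes M_2)=h_c(S_1\times_SS_2)\otimes h(Z_1\times Z_2).
\]
The variety $S_1\times_SS_2$ is finite over $S$, so its complexity is at most $c(S)$. By Lemma \ref{fib}, the first factor lies in $\cT_{c(S)}(k)$. Whether $c(S)$ is $0$ or $1$, the product lies in $\cT'$.
\end{proof}

It follows that every object of $\cD(X)$ is a finite direct sum of indecomposable ones, and that these have local endomorphism rings.

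For a smooth projective connected curve $C$, write $h(C)=\one\oplus h^1(C)\oplus\one(-1)[-2]$. Call a Chow motive on a smooth irreducible $G$-variety $U$ \emph{basic} if it is of the form
\[
g_*\one(m)[2m]\qquad\text{or, only when $c=1$,}\qquad g_*\one\otimes h^1(C)(m)[2m].
\]
Here $g:U'\to U$ is finite, surjective and equivariant, $U'$ is smooth, and all fibers of $g$ have the same number of geometric points. The sheaf $A=g_*\oql$ is then lisse with finite monodromy. The two motives realize to $A(m)$ in degree $-2m$ and to $A\otimes H^1(C,\oql)(m)$ in degree $1-2m$, respectively.

\begin{pr}\label{indec}
Let $c(X)\le c$ and let $M\in\cD(X)$ be an indecomposable Chow motive. There are a smooth irreducible $G$-stable subvariety $U\subseteq X$ and an integer $j$ such that:
\begin{enumerate}
\item[\rm i)] $M|_U$ is a direct summand of a basic motive;
\item[\rm ii)] for every $\ell\ne p$, we have $M_\ell|_U=L[-j]$ with $L$ lisse, and $M_\ell\cong I_{\ov U}(L)[-j-\dim U]$.
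\end{enumerate}
\end{pr}

\begin{proof}
Replace $X$ by the smallest closed $G$-stable subset outside which $M$ vanishes. Proposition \ref{generic} and \ref{wt} give a smooth irreducible $G$-stable open subset $U$ on which $M$ is a summand of a finite sum of basic motives. By minimality, $M|_U\neq0$. Let $i$ be the inclusion of the complement of $U$.

By weights, $\Hom(i^*M,i^!M[1])=0$. Hence the restriction map $\End(M)\to\End(M|_U)$ is surjective. Its source is a finite-dimensional local algebra. So its kernel $\mathfrak a$ is nilpotent, and $\End(M|_U)$ is local. Therefore $M|_U$ is a summand of a single basic motive. This gives i) and the first part of ii), with $j$ independent of $\ell$.

The complex $M_\ell$ is pure. So geometrically
\[
M_\ell\cong I_{\ov U}(L)[-j-\dim U]\oplus K',
\]
with $K'$ supported outside $U$. We must show that $K'=0$. Let $\mathcal P_r$ be the largest summand of the pure perverse sheaf ${}^pH^r(M_\ell)$ supported outside $U$. It is canonical, hence compatible with Frobenius, and it is isomorphic to ${}^pH^r(K')$. Let $\mathfrak b$ be the kernel of $\End(M_\ell)\to\End(M_\ell|_U)$. The Frobenius-equivariant map
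\[
\mathfrak b\longrightarrow\prod_r\End(\mathcal P_r)
\]
sends the projector onto $K'$ to the identity. As $(-)^u$ is exact, some element of $\mathfrak b^u$ also maps to the identity. By Proposition \ref{full}, applied on $X$ and on $U$, we have $\mathfrak b^u=\mathfrak a\otimes\oql$. This ideal is nilpotent. So all the $\mathcal P_r$ vanish, and $K'=0$.

Thus a shift of $M_\ell$ is perverse and is the intermediate extension of its restriction to $U$. This property can be checked geometrically, so ii) also holds over a finite field of definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.d]
As in \S\ref{pfab}, we may assume that $X$ is normal, and we factor $f$ as an equivariant proper surjection $f':X\to Y'$ followed by a finite map $\mu:Y'\to Y$. By (\ref{ineq}), $c(Y')\le c$.

By Proposition \ref{chow}, some Chow motive in $\cD(X)$ restricts to $\one$ on the smooth locus. Exactly one of its indecomposable summands, say $\mathbf I$, is nonzero there. By Proposition \ref{indec}, $\mathbf I_\ell=\cI_X$ for all $\ell$. If $X$ is smooth, then $\mathbf I=\one$.

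Decompose the Chow motive $f'_*\mathbf I\in\cD(Y')$ into indecomposables, and apply Proposition \ref{indec} to each of them. The functor $\mu_*$ preserves Chow motives. It takes $I_{\ov U}(L)$ to the intersection complex of $\mu(\ov U)$ whose coefficients are the generic direct image of $L$. Collecting the summands by support and degree gives the $\mathbf J_{V,b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.c]
Since $\mathrm{FS}(1)$ holds, b) gives Frobenius semisimplicity and the isomorphism (\ref{DT}) over the original finite field.

The sheaves $L_{V,b}$ are determined by the perverse cohomology sheaves of the direct image. So, after a finite extension, they are the coefficients produced in the proof of d). The sheaf $L_{V,b}$ sits in degree $j=b+n-\dim V_0$ of $Rf_*\cI_X$. By Proposition \ref{indec}.i, it is generically a direct sum of summands of sheaves of the following forms:
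\[
A(-j/2)\quad\text{if $j$ is even},\qquad A\otimes H^1(C,\oql)(-(j-1)/2)\quad\text{if $j$ is odd}.
\]
Here $A$ has finite monodromy. Indeed, these forms are generically preserved by the finite direct image $\mu_*$. Finiteness of monodromy is unaffected by finite extensions of the ground field and by shrinking the smooth open set of definition. This proves i) and ii).

If $c=0$, the second form does not occur. Each $U$ in Proposition \ref{indec} has a dense orbit, which is the image of an orbit of $X$. Finally, by a) the stalks have level $0$, so they become direct sums of Tate modules after a finite extension. This proves iii).
\end{proof}

\begin{thebibliography}{dCHL}

\bibitem[AL]{AL} M. Agust\'in Vicente, K. Langlois, On intersection cohomology with torus actions of complexity one, Rev. Mat. Complut. 31 (2018).

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).

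\bibitem[Bo1]{Bo1} M. Bondarko, Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-Theory 6 (2010).

\bibitem[Bo2]{Bo2} M. Bondarko, Weights for relative motives: relation with mixed complexes of sheaves, Int. Math. Res. Not. (2014).

\bibitem[Br1]{Br1} M. Brion, Homogeneous varieties under split solvable algebraic groups, arXiv:2101.12452.

\bibitem[Br2]{Br2} M. Brion, Some structure theorems for algebraic groups, Proc. Sympos. Pure Math. 94 (2017).

\bibitem[BJ]{BJ} M. Brion, R. Joshua, Vanishing of odd dimensional intersection cohomology II, Math. Ann. 321 (2001).

\bibitem[CD1]{CD1} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

\bibitem[CD2]{CD2} D.-C. Cisinski, F. D\'eglise, \'Etale motives, Compos. Math. 152 (2016).

\bibitem[CH]{CH} A. Corti, M. Hanamura, Motivic decomposition and intersection Chow groups I, Duke Math. J. 103 (2000).

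\bibitem[dC]{dC} M. A. de Cataldo, Proper toric maps over finite fields, arXiv:1503.02679.

\bibitem[dCHL]{dCHL} M. A. de Cataldo, T. Haines, L. Li, Frobenius semisimplicity for convolution morphisms, Math. Z. 289 (2018); numbering as in arXiv:1602.00645.

\bibitem[dCM]{dCM} M. A. de Cataldo, L. Migliorini, The Chow motive of semismall resolutions, Math. Res. Lett. 11 (2004).

\bibitem[dJ]{dJ} A. J. de Jong, Smoothness, semi-stability and alterations, Publ. Math. IH\'ES 83 (1996).

\bibitem[Go]{Go} R. Goward, A simple algorithm for principalization of monomial ideals, Trans. Amer. Math. Soc. 357 (2005).

\bibitem[He]{He} D. H\'ebert, Structure de poids \`a la Bondarko sur les motifs de Beilinson, Compos. Math. 147 (2011).

\bibitem[Ji]{Ji} F. Jin, Borel--Moore motivic homology and weight structure on mixed motives, Math. Z. 283 (2016).

\bibitem[Ka]{Ka} B. Kahn, \'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini, Ann. Sci. \'Ec. Norm. Sup. 36 (2003).

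\bibitem[Kn1]{Kn1} F. Knop, \"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind, Math. Ann. 295 (1993).

\bibitem[Kn2]{Kn2} F. Knop, On the set of orbits for a Borel subgroup, Comment. Math. Helv. 70 (1995).

\bibitem[SVW]{SVW} W. Soergel, R. Virk, M. Wendt, Equivariant motives and geometric representation theory, arXiv:1809.05480.

\bibitem[SW]{SW} W. Soergel, M. Wendt, Perverse motives and graded derived category $\mathcal O$, J. Inst. Math. Jussieu 17 (2018).

\bibitem[Su]{Su} H. Sumihiro, Equivariant completion, J. Math. Kyoto Univ. 14 (1974).

\bibitem[Ta]{Ta} J. Tate, Endomorphisms of abelian varieties over finite fields, Invent. Math. 2 (1966).

\bibitem[Vi]{Vi} R. Virk, Tate classes, equivariant geometry and purity, arXiv:1507.07279.

\bibitem[Wi]{Wi} J. Wildeshaus, Intermediate extension of Chow motives of Abelian type, Adv. Math. 305 (2017).

\end{thebibliography}

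\end{document}
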